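# A constant-factor improvement of the lower bound on the length of minimal codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m(k,q)$ be the least length of a minimal linear code of dimension $k$ over $\mathbb F_q$. For large $k$, the known bounds are $(q+O(1))k$ from below and $2(q+1)k$ from above. We prove that $m(k,q)\ge(1+c)q(k-1)$ for every prime $q$ and every $k\ge3$, where $c>0$ is an absolute constant. For an arbitrary prime power $q=p^h$ and large $k$, we gain a factor $1+c\max\{1/h,\ \log\log q/\log q\}$.

## 1. Introduction

A linear code is *minimal* if the support of a nonzero codeword never contains the support of a linearly independent codeword. A set $B$ of points of $\mathrm{PG}(k-1,q)$ is a *cutting*, or *strong*, *blocking set* if every hyperplane $H$ is spanned by $B\cap H$.

Tang, Qiu, Liao and Zhou [TQLZ], and independently Alfarano, Borello and Neri [ABN1], proved that a code is minimal exactly when the columns of its generator matrix form a strong blocking set. Thus $m(k,q)$ is also the least size of a strong blocking set in $\mathrm{PG}(k-1,q)$.

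From this characterization, [TQLZ] derived the sharp bound $(q-1)(k-1)+1$ on the minimum distance, and the length bound
$$m(k,q)\ge\sum_{i=0}^{k-1}\left\lceil\frac{(q-1)(k-1)+1}{q^i}\right\rceil .$$
They posed the problem of determining $m(k,q)$. We improve this length bound and its successors.

### Previous results

* Alfarano, Borello, Neri and Ravagnani [ABNR] proved $m(k,q)\ge(q+1)(k-1)$.
* Bishnoi, D'haeseleer, Gijswijt and Potukuchi [BDGP], and independently Scotti [Sc], improved this for large $k$ using the linear programming bound. In Scotti's explicit form,
$$\liminf_{k\to\infty}\frac{m(k,q)}k\ge q+\epsilon(q),\qquad 1.52<\epsilon(q)\le\sqrt2+\tfrac12 .$$
* Refining work of Héger and Nagy [HN], the papers [ABN2, BDGP] proved
$$m(k,q)\le\frac{2(q+1)k}{\log_q\big(q^4/(q^3-q+1)\big)}\le2(q+1)k .$$

The recent paper [BK] reports these as the current bounds. More is known in small dimension. For example, $m(3,p)\ge5(p+1)/2$ for primes $p>3$ [Ba].

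### New results

All logarithms are natural.

**Theorem 1.** *There are absolute constants $c,C>0$ such that the following hold for every prime power $q=p^h$ and every $k\ge3$.*

*(a) If $q$ is prime, then $m(k,q)\ge(1+c)\,q(k-1)$.*

*(b) If $k\ge Ch$, then $m(k,q)\ge(1+c/h)\,q(k-1)$.*

*(c) In all cases,*
$$m(k,q)\ge\left(1+c\min\left\{q^{-C/k},\ \frac{\log\log q}{\log q}\right\}\right)q(k-1).$$

Together with the upper bound above, this gives
$$c\,q\max\left\{\frac1h,\ \frac{\log\log q}{\log q}\right\}\ \le\ \liminf_{k\to\infty}\frac{m(k,q)}k-q\ \le\ q+2 .$$
The previous lower bound for the middle quantity stayed bounded as $q\to\infty$. Theorem 1 shows that this quantity is $\Theta(q)$ when $h$ is bounded, and $q^{1-o(1)}$ in general.

Some condition on $k$ is necessary in (b). For square $q$, two disjoint Baer subplanes give $m(3,q)\le2(q+\sqrt q+1)$. For cube $q$, one has $m(4,q)\le3(q+q^{2/3}+q^{1/3}+1)$ [BCMP].

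Our constant $c$ is effective but very small. The theorem improves the known asymptotic bound for every sufficiently large $q$, and gives nothing new for small fields such as $\mathbb F_2$ and $\mathbb F_3$.

The main step is a structure theorem. For a point set $X$, call a line *$r$-rich* if it contains at least $r$ points of $X$. Let $e_r(X)$ be the number of ordered pairs of distinct points of $X$ that span an $r$-rich line. For a subspace $W$ of $V=\mathbb F_q^k$, let $B/W$ be the set of images in $V/W$ of the points of $B$ outside $W$.

**Theorem 2.** *There are absolute constants $K\ge1$ and $0<\delta\le1/4$ with the following property. Let $k\ge3$ and $r\ge2$ be integers, and let $B$ be a strong blocking set in $\mathrm{PG}(k-1,q)$ with $|B|\le(1+r^{-K})q(k-1)$. Then there is a subspace $W$ with $\dim W<(k-1)/2$ such that $B/W$ contains at least $\delta(k-1)$ pairwise disjoint sets $X$ satisfying*
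$$|X|\le4q,\qquad e_r(X)\ge\delta q^2 .$$

Sections 3–5 prove Theorem 2. Section 6 shows that each set $X$ has many points in a subspace of small dimension. In Section 7 we place many of these subspaces in one hyperplane and apply the minimum distance bound of [TQLZ].

Parts (a) and (b) of Theorem 1 use the following recent result. Theorem 2 and part (c) do not.

**Theorem L** (Lewko [Le, Theorem 1]; see also Miao and Xie [MX]). *In an affine plane over a field of characteristic $p>0$, any $m$ points and $l$ lines determine at most $3(ml)^{2/3}+m+l+2ml/p$ incidences.*

Several techniques are adapted from elsewhere. Lemma 4 uses the activity expansion of the Tutte polynomial [Cr]. The count in Lemma 10 is inspired by the random sampling arguments of Bateman and Katz [BaK], Bloom [Bl], and Alweiss, Lovett, Wu and Zhang [ALWZ]. Lemma 11 is a variant of the logarithmic rank bound for two-query locally decodable codes; see [DS].

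## 2. Projections of strong blocking sets

Dimensions are vector space dimensions, so points, lines and planes have dimensions $1$, $2$ and $3$. Let $B$ be a strong blocking set in $V=\mathbb F_q^k$, where $k\ge2$, and put
$$n=|B|,\qquad\kappa=k-1 .$$
We use three facts.

* **(F1)** Every hyperplane contains at least $\kappa$ points of $B$. This is immediate from the definition.
* **(F2)** $n\ge(q+1)\kappa$ [ABNR, Theorem 2.14].
* **(F3)** At least $(q-1)\kappa+1$ points of $B$ lie outside any given hyperplane. This is the minimum distance bound of [TQLZ].

For $0<\eta\le1$, call $B$ *$\eta$-tight* if $n\le(1+\eta)q\kappa$. By (F2), this implies $1/q\le\eta$ and $q\kappa\le n\le2q\kappa$.

Let $W$ be a subspace. The points of $B$ outside $W$ split into *$W$-classes* according to their images in $V/W$. For $v\in B$, let $\mu_W(v)$ be the size of the class of $v$, with $\mu_W(v)=\infty$ if $v\subseteq W$. This quantity is nondecreasing in $W$. Define
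$$\operatorname{Col}(W)=\{v\in B:\mu_W(v)\ge2\},\qquad\ell(W)=n-|B/W| .$$

For $W\subseteq W'$ we have
$$|\operatorname{Col}(W')\setminus\operatorname{Col}(W)|\le2\big(\ell(W')-\ell(W)\big).\tag{1}$$
Indeed, each point counted on the left is a singleton $W$-class that is absorbed into $W'$ or merges with other classes. Absorbing a class increases $\ell$ by $1$. Merging $j\ge2$ classes increases it by $j-1\ge j/2$.

If $\dim W<\kappa$, then $B/W$ is a strong blocking set in $V/W$. By (F2), $|B/W|\ge q(\kappa-\dim W)$, and this inequality is trivial for larger $W$. So an $\eta$-tight set satisfies
$$\ell(W)\le q(\eta\kappa+\dim W)\quad\text{for every }W.\tag{2}$$

Call $W$ *regular* if
$$|\operatorname{Col}(W+U)\setminus\operatorname{Col}(W)|\le4q\dim U\quad\text{for every subspace }U.$$
In particular, the zero subspace is regular when $|\operatorname{Col}(U)|\le4q\dim U$ for all $U$.

**Lemma 3.** *Let $B$ be $\eta$-tight, with $\eta<1$.*

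*(i) Every subspace $W$ lies in a regular subspace $W^*$ with*
$$\dim W^*\le\eta\kappa+2\dim W,\qquad|\operatorname{Col}(W^*)|\le4q(\eta\kappa+\dim W).$$

*(ii) There is a subspace $W_0$ with $\dim W_0\le\eta\kappa$ such that $B/W_0$ is $\eta$-tight and the zero subspace of $V/W_0$ is regular for $B/W_0$.*

*Proof.* Choose $W^*\supseteq W$ to maximize $\ell(W^*)-2q\dim W^*$. Then
$$\ell(W^*+U)-\ell(W^*)\le2q\dim U\quad\text{for every }U,\tag{3}$$
so $W^*$ is regular by (1). Maximality and (2) give
$$-2q\dim W\le\ell(W^*)-2q\dim W^*\le q(\eta\kappa-\dim W^*).$$
This is the dimension bound. The bound on $|\operatorname{Col}(W^*)|\le2\ell(W^*)$ now follows from (2).

For (ii), apply this construction to $W=0$ and call the result $W_0$. Since $\ell(W_0)\ge2q\dim W_0$, we have $|B/W_0|\le(1+\eta)q(\kappa-\dim W_0)$. Regularity of the zero subspace follows from (3), together with (1) applied to $B/W_0$. ∎

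## 3. Tight sets have many tangled subsets

Let $A,S\subseteq B$ and $u\in S$. Say that $u$ is *$A$-tangled in $S$* if either $u\subseteq\langle S\setminus\{u\}\rangle$, or some $u'\in A\setminus\{u\}$ satisfies
$$\langle S\setminus\{u\}\rangle+u'=\langle S\rangle .$$
This property is preserved when $A$ or $S$ is enlarged. A set $T\subseteq B$ is *$A$-tangled* if all its points are $A$-tangled in $T$.

If $u\not\subseteq\langle T\setminus\{u\}\rangle$, then any witness $u'$ lies in $\langle T\rangle$ and does not belong to $T$. Therefore:

$(\ast)$ Whether $T$ is $A$-tangled depends only on which points of $\langle T\rangle$, other than those of $T$, belong to $A$.

Let $x$ be a uniformly random linear functional on $V$, possibly zero. Let $Z_A$ be the number of points of $A$ on which $x$ vanishes.

**Lemma 4.** *Let $q\ge6$, let $\lambda\in\mathbb C$ satisfy $|\lambda|\le1$, and put $b=\lambda-1$. For every $A\subseteq B$,*
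$$\big|\mathbb E_x\lambda^{Z_A}\big|\le|1+b/q|^{|A|}\sum_{\substack{T\subseteq A\\T\ A\text{-tangled}}}(6/q)^{|T|}.$$

*Proof.* Expanding $\lambda^{Z_A}=\prod_{v\in A}(1+b\mathbf 1_{x(v)=0})$ gives
$$\mathbb E_x\lambda^{Z_A}=\sum_{X\subseteq A}b^{|X|}q^{-\dim\langle X\rangle}.$$
Order $A$ linearly. For an independent set $S\subseteq A$, let $\operatorname{ext}(S)$ consist of the points $v\in A\setminus S$ that lie in the span of $\{w\in S:w<v\}$. The sets $X$ whose greedy basis is $S$ are exactly those with $S\subseteq X\subseteq S\cup\operatorname{ext}(S)$. Hence, with $z=b/q$,
$$\mathbb E_x\lambda^{Z_A}=\sum_{S\subseteq A}z^{|S|}\psi(S),$$
where $\psi(S)=\lambda^{|\operatorname{ext}(S)|}$ for independent $S$, and $\psi(S)=0$ otherwise.

Put $\widehat\psi(T)=\sum_{S\subseteq T}(-1)^{|T\setminus S|}\psi(S)$, so that $|\widehat\psi(T)|\le2^{|T|}$. By Möbius inversion,
$$\mathbb E_x\lambda^{Z_A}=(1+z)^{|A|}\sum_{T\subseteq A}\widehat\psi(T)\left(\frac z{1+z}\right)^{|T|}.$$

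Suppose some $u\in T$ is not $A$-tangled in $T$. Then for every $S\subseteq T\setminus\{u\}$, the point $u$ lies outside $\langle S\rangle$, and it is the only point of $A$ in $\langle S\rangle+u$ that lies outside $\langle S\rangle$. Thus $S\cup\{u\}$ is independent exactly when $S$ is. Applying the same observation to the initial segments of $S$ gives $\operatorname{ext}(S\cup\{u\})=\operatorname{ext}(S)$ in that case. So $\psi(S\cup\{u\})=\psi(S)$, and $\widehat\psi(T)=0$.

Only $A$-tangled sets therefore contribute. The lemma follows because $2|z|/|1+z|\le4/(q-2)\le6/q$. ∎

A *$\gamma$-random* subset contains each point independently with probability $\gamma$. For a $\gamma$-random $A\subseteq B$, define
$$N_t=\sum_{T\subseteq B,\ |T|=t}\Pr_A(T\text{ is }A\text{-tangled}),\qquad\Sigma=\sum_{t\ge0}N_t\,(6\gamma/q)^t .$$

**Proposition 5.** *If $0<\gamma\le10^{-3}$ and $B$ is $\gamma^2$-tight, then $\Sigma\ge\exp(\gamma^2\kappa/10)$.*

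*Proof.* By (F1), we always have $Z_B\ge\kappa$. Also $\mathbb EZ_B=n/q\le(1+\gamma^2)\kappa$. Hence
$$G(\lambda)=\mathbb E_x(1-\gamma+\gamma\lambda)^{Z_B-\kappa}$$
is a polynomial with $|G|\le1$ on the closed unit disc. By convexity,
$$G(0)\ge(1-\gamma)^{\gamma^2\kappa}\ge e^{-2\gamma^3\kappa}.$$

The mean of $\log|G|$ over the unit circle is at least $\log|G(0)|$. The arc $\pi/4\le\varphi\le\pi/3$ makes up $1/24$ of the circle. So some $\lambda=e^{i\varphi}$ on this arc satisfies $\log|G(\lambda)|\ge-48\gamma^3\kappa$.

Put $b=\lambda-1$ and $a=1-\cos\varphi$. Then
$$\operatorname{Re}b=-a,\qquad|b|^2=2a\le1,\qquad\operatorname{Re}b^2=-2a(1-a),\qquad a(1-a)\ge0.207 .$$
The power series of the logarithm gives
$$\log|1+\gamma b|\ge-\gamma a+\gamma^2a(1-a)-\gamma^3\ge-\gamma a+\gamma^2/5 .$$
Consequently,
$$\big|\mathbb E_x(1+\gamma b)^{Z_B}\big|=|1+\gamma b|^\kappa|G(\lambda)|\ge\exp\!\big(\kappa(-\gamma a+\gamma^2/5-48\gamma^3)\big).\tag{4}$$

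We now bound the same quantity from above, using $(1+\gamma b)^{Z_B}=\mathbb E_A\lambda^{Z_A}$. Note that $q\ge\gamma^{-2}$. Let $\omega=|1+b/q|\le1$, and let $F(A)$ be the sum in Lemma 4. By $(\ast)$, the events "$T\subseteq A$" and "$T$ is $A$-tangled" are independent, so $\mathbb E_AF(A)=\Sigma$.

The function $F(A)$ is increasing in $A$, and $\omega^{|A|}$ is decreasing. By Harris's inequality [Ha], such functions of a $\gamma$-random set are nonpositively correlated. Therefore
$$\big|\mathbb E_x(1+\gamma b)^{Z_B}\big|\le\Sigma\cdot\mathbb E_A\omega^{|A|}\le\Sigma\cdot\exp\big(\gamma n(\omega-1)\big).$$
Here $\omega-1\le(\omega^2-1)/2=-(a/q)(1-1/q)$. Since $n\ge q\kappa$ and $1/q\le\gamma^2$, we get $\gamma n(\omega-1)\le\kappa(-\gamma a+\gamma^3)$. Comparison with (4) yields
$$\log\Sigma\ge\kappa(\gamma^2/5-49\gamma^3)\ge\gamma^2\kappa/10.\qquad∎$$

## 4. Tangled subsets force rich lines

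Throughout this section, $r\ge3$ is an integer and
$$\varepsilon=10^{-9},\qquad\gamma=r^{-1/\varepsilon},\qquad\eta=\gamma^2,\qquad\theta=\varepsilon^7/r^2 .$$
In particular $\gamma\le\varepsilon\theta^3$.

The set $B\setminus\operatorname{Col}(W)$ projects injectively to $V/W$. We identify it with its image and denote it by $P_W$. Lines of $P_W$ are always taken in $V/W$.

**Proposition 6.** *Suppose $B$ is $\eta$-tight and the zero subspace is regular. Then there is a regular subspace $W$ with $\dim W\le\kappa/4$ and $e_r(P_W)\ge\varepsilon^2qn$.*

For the rest of this section, assume the hypotheses of the proposition, and suppose for a contradiction that

**(H)** $e_r(P_W)<\varepsilon^2qn$ for every regular $W$ with $\dim W\le\kappa/4$.

We will obtain an upper bound on $\Sigma$ that contradicts Proposition 5.

For $u\in B$ and $j\ge2$, put
$$D_j(W,u)=\{v\in B:\mu_{W+v}(u)\ge j\}.$$
Call $u$ *$W$-good* if
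$$|D_2(W,u)|\le5q\quad\text{and}\quad|D_r(W,u)|\le\varepsilon q,$$
and *$W$-bad* otherwise. A point that is good for $W$ is good for every subspace of $W$.

**Lemma 7.** *For every subspace $W$, the number of $W$-bad points is at most*
$$2\varepsilon n+\frac{36r}\varepsilon\,q(\eta\kappa+\dim W).$$

*Proof.* If $\eta\kappa+\dim W>\kappa/8$, the bound exceeds $n$. Otherwise the subspace $W^*$ of Lemma 3 has dimension at most $\kappa/4$. It suffices to count $W^*$-bad points. Write $E=\operatorname{Col}(W^*)$, $P=P_{W^*}$ and $D_j(u)=D_j(W^*,u)$. We make three estimates.

First,
$$|D_2(u)\cap P|\le4q\quad\text{for each }u\in P.\tag{5}$$
To see this, let $v\in D_2(u)\cap P$ with $v\ne u$. Some $u'\in B\setminus\{u\}$ projects to a point of the line $uv$ other than $v$. Its image also differs from $u$, because $u\notin E$. Thus $u'$ and $v$ lie in the same $(W^*+u)$-class, so $v\in\operatorname{Col}(W^*+u)\setminus E$. This last conclusion also holds for $v=u$. Regularity now gives (5).

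Second, regularity gives
$$\sum_{u\in P}|D_2(u)\cap E|=\sum_{v\in E}|\operatorname{Col}(W^*+v)\setminus E|\le4q|E|.\tag{6}$$

Third,
$$\sum_{u\in P}|D_r(u)\cap P|\le n+e_r(P)+4qr|E|.\tag{7}$$
The first two terms count pairs $(u,v)$ with $u=v$ and pairs on $r$-rich lines of $P$. For any other pair with $v\in D_r(u)\cap P$, the line $uv$ contains the image of some $w\in E$. That image differs from both $u$ and $v$, so $u\in\operatorname{Col}(W^*+w)\setminus E$. Given $w$, there are at most $4q$ choices of $u$. The line is then determined, and there are fewer than $r$ choices of $v$. This proves (7).

Put $f(u)=|D_2(u)\cap E|+|D_r(u)\cap P|$. By (6), (7), (H) and $1/q\le\varepsilon^2$,
$$\sum_{u\in P}f(u)\le2\varepsilon^2qn+8qr|E|.$$
By (5), every $u\in P$ with $f(u)\le\varepsilon q$ is good. So at most $|E|+2\varepsilon n+8r|E|/\varepsilon$ points are bad. Finally use $|E|\le4q(\eta\kappa+\dim W)$. ∎

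We measure the effect of a projection by the potential
$$\Psi(W)=\sum_{v\in B}g(\mu_W(v)),\qquad g(m)=\min\left\{1,\frac{\log m}{\log(1/\gamma)}\right\},\quad g(\infty)=1 .$$
Since the zero subspace is regular,
$$\Psi(W)\le|\operatorname{Col}(W)|\le4q\dim W.\tag{8}$$
Concavity of $g$ on $[1,1/\gamma]$ gives
$$\min\{1,\gamma(m-1)\}\le g(m)\qquad(1\le m\le\infty).\tag{9}$$

**Lemma 8.** *If $u$ is $W$-good, then $\Psi(W+u)\le\Psi(W)+6\varepsilon q$.*

*Proof.* We may assume $u\not\subseteq W$. A point $v\in B$ that lies in $W+u$ but not in $W$ satisfies $u\subseteq W+v$, so it belongs to $D_r(W,u)$.

Now let $Q$ be a $(W+u)$-class, formed from $j$ $W$-classes of sizes $m_1,\dots,m_j$. If $j=1$, its contribution does not change. If $j\ge2$ and $v\in Q$, then every $v'\in Q$ from another $W$-class satisfies $W+v+v'=W+v+u$. Counting $u$ itself, we get $\mu_{W+v}(u)\ge j$. Thus $Q\subseteq D_j(W,u)$.

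It follows that the newly absorbed points and the classes with $j\ge r$ together increase $\Psi$ by at most $|D_r(W,u)|\le\varepsilon q$.

By concavity of the logarithm, a class with $2\le j<r$ increases $\Psi$ by at most
$$\frac{\sum_im_i\log(|Q|/m_i)}{\log(1/\gamma)}\le\frac{|Q|\log j}{\log(1/\gamma)}\le\varepsilon|Q|.$$
These classes have total size at most $|D_2(W,u)|\le5q$. ∎

**Lemma 9.** *Let $T\subseteq B$ have size $t$, and let $R$ be an $(s/n)$-random subset of $B$. If $\eta+(t+s)/\kappa\le\varepsilon^2/(36r)$, then*
$$\mathbb E\,\Psi(\langle T\cup R\rangle)\le4qt+18\varepsilon qs .$$

*Proof.* Let $R_0$ be the set of $u\in R$ that are bad for $\langle T\cup(R\setminus\{u\})\rangle$. The event $u\in R$ is independent of $R\setminus\{u\}$, and badness persists when the subspace grows. By Lemma 7 and $\mathbb E\dim\langle T\cup R\rangle\le t+s$,
$$\mathbb E|R_0|\le\frac sn\,\mathbb E\,\#\{u\in B:u\text{ is }\langle T\cup R\rangle\text{-bad}\}\le3\varepsilon s .$$

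Start from $\langle T\cup R_0\rangle$ and add the points of $R\setminus R_0$ one at a time. Each is good for the subspace to which it is added. By (8) and Lemma 8,
$$\Psi(\langle T\cup R\rangle)\le4q(t+|R_0|)+6\varepsilon q|R|.$$
Take expectations. ∎

**Lemma 10.** *If $t=2$ or $3\le t\le\theta\kappa$, then $N_t\le\big(160\,q\sqrt{\varepsilon\kappa/t}\big)^t$.*

*Proof.* A pair is $A$-tangled exactly when $A$ contains a third point of its line. Since the zero subspace is regular, at most $4qn$ pairs have a third point of $B$ on their line. By (H) with $W=0$, at most $\varepsilon^2qn$ pairs lie on $r$-rich lines. Hence
$$N_2\le\varepsilon^2qn+4qn\cdot\gamma r\le4\varepsilon^2q^2\kappa,$$
which suffices.

Now let $3\le t\le\theta\kappa$, and put
$$s=\sqrt{\frac{t\kappa}{100\varepsilon}},\qquad\rho=\frac sn .$$
Then $s\le\varepsilon^3\kappa/(10r)$, so the hypothesis of Lemma 9 holds.

Let $R$ be a $\rho$-random subset of $B$, independent of $A$. Let $\tau$ be the number of points of $R$ that are $A$-tangled in $R$. For a $t$-set $T\subseteq B$, let $\mathcal E_T$ be the event that $T\subseteq R$ and $T$ is $A$-tangled. Thus
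$$\sum_T\Pr(\mathcal E_T)=\rho^tN_t .$$
On $\mathcal E_T$, all points of $T$ are $A$-tangled in $R$.

Condition on an event $\mathcal E_T$ of positive probability. Then $R$ is distributed as $T\cup R'$, where $R'$ is $\rho$-random and independent of $A$. By $(\ast)$, the points of $B$ outside $\langle T\rangle$ still belong to $A$ independently with probability $\gamma$.

For $u\in B\setminus T$, put $W_u=\langle T\cup(R'\setminus\{u\})\rangle$. If $u\not\subseteq W_u$, then the whole $W_u$-class of $u$ lies outside $\langle T\rangle$. A union bound and (9) therefore show that the conditional probability that $u$ belongs to $R$ and is $A$-tangled in $R$ is at most
$$\rho\,\mathbb E\min\{1,\gamma(\mu_{W_u}(u)-1)\}\le\rho\,\mathbb E\,g\big(\mu_{\langle T\cup R'\rangle}(u)\big).$$
Sum over $u$, and apply Lemma 9 and $n\ge q\kappa$:
$$\mathbb E(\tau-t\mid\mathcal E_T)\le\rho(4qt+18\varepsilon qs)\le\frac{4ts}\kappa+\frac{18\varepsilon s^2}\kappa\le\frac t2 .$$
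By Markov's inequality, $\Pr(\tau\le2t\mid\mathcal E_T)\ge1/2$.

An outcome with $\tau\le2t$ belongs to at most $\binom{2t}t\le4^t$ of the events $\mathcal E_T$. Hence $\rho^tN_t\le2\cdot4^t$. Since $n\le2q\kappa$,
$$N_t\le(8n/s)^t\le\big(160\,q\sqrt{\varepsilon\kappa/t}\big)^t.\qquad∎$$

*Proof of Proposition 6.* We have $N_0=1$, and $N_1=0$ because $B$ has no repeated points. For $t>\theta\kappa$, use the trivial bound $N_t\le\binom nt\le(6q/\theta)^t$. Put $y=10^6\varepsilon\gamma^2\kappa=\gamma^2\kappa/1000$. Lemma 10 gives
$$\Sigma\le1+\sum_{t\ge2}(y/t)^{t/2}+\sum_{t\ge3}(36\gamma/\theta)^t .$$

For the first sum, use
$$(y/t)^{t/2}\le(y/t)^{\lfloor t/2\rfloor}+(y/t)^{\lceil t/2\rceil},$$
together with $(y/t)^j\le y^j/j!$ for $j\le t$. Each exponent $j\ge1$ occurs at most four times, so the sum is at most $4(e^y-1)\le e^{4y}-1$.

The second sum is at most $2(36\gamma/\theta)^3\le y$, because $\gamma\le\varepsilon\theta^3$. Therefore
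$$\Sigma\le e^{4y}+y\le e^{5y}=\exp(\gamma^2\kappa/200).$$
This contradicts Proposition 5, so (H) is false. ∎

## 5. Proof of Theorem 2

Keep $\varepsilon=10^{-9}$, and put
$$\beta=\varepsilon^2,\qquad\alpha=\beta/16,\qquad\delta=\alpha^2\beta/512,\qquad r_1=\lceil32r/\alpha\rceil,\qquad\eta=r_1^{-2/\varepsilon}.$$
Choose the absolute constant $K$ so that $r^{-K}\le\eta$ for all $r\ge2$. Then $B$ is $\eta$-tight.

First replace $B$ by the projection $B/W_0$ of Lemma 3(ii). Below, $V$, $n$ and $\kappa$ refer to this projection, so $\kappa\ge(k-1)/2$. Apply Proposition 6 with $r_1$ in place of $r$. It gives a regular subspace $W$ such that $P=P_W$ satisfies $e_{r_1}(P)\ge\beta qn$. The two projections together remove at most $(\eta+1/4)(k-1)<(k-1)/2$ dimensions. It remains to find the sets $X$ inside $P$.

Let $\mathcal L$ be the family of $r_1$-rich lines of $P$, regarded as subsets of $P$. Then
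$$\sum_{L\in\mathcal L}|L|^2\ge\beta qn .$$
For $u\in P$, let $\Gamma(u)$ be the union of the lines of $\mathcal L$ through $u$. Note that $w\in\Gamma(u)$ if and only if $u\in\Gamma(w)$.

Since $r_1\ge3$, we have $\Gamma(u)\subseteq\operatorname{Col}(W+u)\setminus\operatorname{Col}(W)$. Regularity, applied to a point and to a line, gives
$$|\Gamma(u)|\le4q,\qquad\Big|\bigcup_{u\in L}\Gamma(u)\Big|\le8q\quad(L\in\mathcal L).\tag{10}$$

**Claim.** If $Y\subseteq P$ and $|Y|\le\beta n/64$, then one of the sets $X_w=\Gamma(w)\setminus Y$, with $w\in P$, satisfies $e_r(X_w)\ge\delta q^2$.

To prove the claim, let $Y'=Y\cup\{u\in P:|\Gamma(u)|<\alpha q\}$. Since $\sum_{L\ni u}|L|\le2|\Gamma(u)|$,
$$\sum_{L\in\mathcal L}|L|\,|L\cap Y'|\le2\sum_{u\in Y'}|\Gamma(u)|\le8q|Y|+2\alpha qn\le\beta qn/4 .$$
Hence the lines with $|L\cap Y'|<|L|/2$ satisfy $\sum|L|^2\ge\beta qn/2$.

For each such line,
$$\sum_{w\in P}|L\cap X_w|=\sum_{u\in L\setminus Y}|\Gamma(u)|\ge\alpha q|L|/2 .$$
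By (10), at most $8q$ terms on the left are nonzero. The terms smaller than $\alpha|L|/32$ therefore contribute at most $\alpha q|L|/4$. So the squares of the remaining terms add up to at least $\alpha^2q|L|^2/128$.

For each remaining term, $|L\cap X_w|\ge r$, so $L$ contributes at least $|L\cap X_w|^2/2$ to $e_r(X_w)$. Summing over these lines gives
$$\sum_{w\in P}e_r(X_w)\ge\frac{\alpha^2q}{256}\cdot\frac{\beta qn}2=\delta q^2n .$$
Since $|P|\le n$, the claim follows.

Apply the claim repeatedly, taking $Y$ to be the union of the sets already chosen. Each chosen set has at most $4q$ points. We obtain at least $\beta n/(256q)\ge\beta(k-1)/512\ge\delta(k-1)$ disjoint sets. ∎

## 6. Sets with many rich lines

In this section $X$ is any set of $N$ points in a projective space over $\mathbb F_q$, where $q=p^h$. The classes and the numbers $\mu_W(v)$ are now defined with respect to $X$.

**Lemma 11.** *Let $j\in\{1,2\}$, $0<\alpha\le1$ and $\Lambda\ge(4/\alpha)^2$. Suppose that independent uniform points $v,u_1,\dots,u_j$ of $X$ satisfy*
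$$\Pr\big(\mu_{\langle u_1,\dots,u_j\rangle}(v)\ge\Lambda\big)\ge\alpha .$$
*Then some subspace of dimension at most $j\big(1+\frac{4\log N}{\alpha\log\Lambda}\big)$ contains at least $\alpha N/12$ points of $X$.*

*Proof.* Suppose not, and let $M=1+\lfloor4\log N/(\alpha\log\Lambda)\rfloor$. Independently choose a uniform point $v$ of $X$ and $M$ uniform $j$-tuples from $X$. Let $W_i$ be the span of the $i$th tuple. Put $U_i=W_1+\dots+W_i$ and $U_0=0$.

Fix $i$. Every subspace of dimension at most $jM$ contains less than an $\alpha/12$ fraction of $X$. Exposing the points of the $i$th tuple and then $v$ shows that, with probability at least $1-(j+1)\alpha/12\ge1-\alpha/4$,
$$U_{i-1}\cap W_i=0\quad\text{and}\quad v\not\subseteq U_i .$$

Fix tuples with $U_{i-1}\cap W_i=0$, and let $Q$ be a $W_i$-class outside $U_i$ with $|Q|\ge\Lambda$. All points of $Q$ lie in one $U_i$-class. They lie in distinct $U_{i-1}$-classes, since $(W_i+v)\cap(U_{i-1}+v)=v$ for $v\in Q$. Hence at most $\sqrt\Lambda\le\alpha|Q|/4$ points $v\in Q$ have $\mu_{U_{i-1}}(v)>\mu_{U_i}(v)/\sqrt\Lambda$.

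It follows that, with probability at least $\alpha/2$,
$$\sqrt\Lambda\,\mu_{U_{i-1}}(v)\le\mu_{U_i}(v)<\infty .$$
The finite values of $\mu_{U_i}(v)$ are nondecreasing and lie in $[1,N]$. So in any outcome this event occurs for at most $2\log N/\log\Lambda$ indices $i$. Thus $M\alpha/2\le2\log N/\log\Lambda$, contradicting the choice of $M$. ∎

A *corner* of a point set is an ordered noncollinear triple $(u,v,w)$ of its points such that both lines $uv$ and $uw$ are $r$-rich.

**Lemma 12.** *Let $Y$ be a set of $m\le4p$ points in a projective plane over $\mathbb F_q$. The corners form at most a $C_0r^{-1/4}$ fraction of the ordered noncollinear triples of $Y$, where $C_0$ is absolute.*

*Proof.* We may assume that $18\le r\le m$ and that $Y$ is not collinear. Let $L_0$ be a line containing the most points of $Y$, say $m-a$ of them. There are at least $m(m-1)a$ ordered noncollinear triples. We bound the number of corners in two ways.

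A rich line other than $L_0$ has at most one point on $L_0$, so at least a third of its ordered pairs avoid $L_0$. Such lines therefore carry at most $3a^2$ ordered pairs. Every corner uses one of these lines, so there are at most $6a^2m$ corners.

For the second bound, let $l_j$ be the number of lines containing at least $j\ge r$ points of $Y$. After extending the field, we can choose a line at infinity that misses $Y$. Theorem L gives
$$jl_j\le3(ml_j)^{2/3}+m+9l_j,$$
and hence $l_j=O(m^2/j^3+m/j)$.

Summing over dyadic ranges, the rich lines with at most $\sqrt m$ points carry $O(m^2/r+m^{3/2})$ ordered pairs. They occur in $O(m^3/r+m^{5/2})$ corners. The other rich lines satisfy $\sum_L|L\cap Y|=O(m\log m)$. Two distinct lines meet in one point, so there are $O(m^2\log^2m)$ corners using two of these lines. Since $m\ge r$, the total is $O(m^3/\sqrt r)$.

The geometric mean of the two bounds is $O(am^2r^{-1/4})$, as required. ∎

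**Proposition 13.** *Let $\delta$ be as in Theorem 2. There are absolute constants $c_1,C_1>0$ and an integer $r_0\ge2$ with the following property. Suppose $r\ge r_0$, $|X|\le4q$ and $e_r(X)\ge\delta q^2$. Let $d$ be the least dimension of a subspace containing at least $c_1q$ points of $X$. Then $d$ exists, and*

*(i) $d\le C_1\log q/\log r$;*

*(ii) $d\le C_1h$;*

*(iii) $d\le2$ if $q$ is prime.*

*Proof.* Put $\alpha=\delta/16$. We have $\sqrt\delta\,q\le N\le4q$, $e_r(X)\ge\alpha N^2$ and $r\le q+1$.

If $uv$ is an $r$-rich line, then $\mu_u(v)\ge r-1$. For large $r_0$, Lemma 11 with $j=1$ and $\Lambda=r-1$ gives (i).

If some line contains at least $\alpha^2N/4$ points of $X$, then (ii) and (iii) hold. Assume that no line does. By Cauchy–Schwarz, at least $\alpha^2N^3$ triples $(u,v,w)$ with $v,w\ne u$ have both $uv$ and $uw$ rich. At most $\alpha^2N^3/4$ of these triples are collinear. By Lemma 12, summed over planes, at most $C_0r^{-1/4}N^3\le\alpha^2N^3/4$ of them span a plane containing at most $4p$ points of $X$, provided $r_0$ is large.

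Thus at least $\alpha^2N^3/2$ ordered noncollinear triples span a plane containing more than $4p$ points of $X$. This is impossible if $q=p$, which proves (iii).

For each such triangle, every point of its plane lies off at least one side. So some side misses more than $p$ points of $X$ in that plane. It follows that
$$\Pr\big(\mu_{\langle u_1,u_2\rangle}(v)\ge p\big)\ge\alpha^2/6 .$$
If $p\ge(24/\alpha^2)^2$, apply Lemma 11 with $j=2$, $\Lambda=p$ and $\alpha^2/6$ in place of $\alpha$. This gives (ii). For smaller $p$ we have $\log q=O(h)$, and (ii) follows from (i). ∎

## 7. Proof of Theorem 1

Let $B$ be a smallest strong blocking set in $\mathrm{PG}(k-1,q)$. Write $\kappa=k-1$ and $|B|=(1+\eta)q\kappa$. By (F2), $\eta\ge1/q$. By (F3), every hyperplane $H$ satisfies
$$|B\cap H|\le(\eta q+1)\kappa\le2\eta q\kappa.\tag{11}$$

If $\eta>r_0^{-K}$, all three assertions hold for sufficiently small $c$. Otherwise put $r=\lfloor\eta^{-1/K}\rfloor\ge r_0$. Theorem 2 provides a subspace $W$ with $\dim W<\kappa/2$ and disjoint sets $X_1,\dots,X_M\subseteq B/W$, where $M\ge\delta\kappa$.

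Let $d$ be the least integer such that every $X_i$ has at least $c_1q$ points in a subspace of dimension at most $d$. Then $d$ satisfies the three bounds of Proposition 13. We claim that
$$d\le\kappa-\dim W\quad\Longrightarrow\quad\eta\ge\frac{c_1\delta}{2d}.\tag{12}$$

Indeed, choose such subspaces for
$$\min\left\{M,\left\lfloor\frac{\kappa-\dim W}d\right\rfloor\right\}\ge\min\left\{\delta\kappa,\frac\kappa{4d}\right\}\ge\frac{\delta\kappa}d$$
of the sets $X_i$. Their sum has dimension at most $\kappa-\dim W<\dim(V/W)$, so its preimage in $V$ lies in a hyperplane. Since the $X_i$ are disjoint, this hyperplane contains at least $c_1\delta q\kappa/d$ points of $B$. Now (11) gives (12).

**(a)** If $q$ is prime, then $d\le2$. The integer $\kappa-\dim W$ exceeds $\kappa/2\ge1$, so it is at least $2$. Hence (12) gives $\eta\ge c_1\delta/4$.

**(b)** If $k\ge(2C_1+1)h$, then $d\le C_1h\le\kappa/2$. Hence (12) gives $\eta\ge c_1\delta/(2C_1h)$.

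**(c)** Since $\log r\ge\log(1/\eta)/(2K)$, Proposition 13(i) gives
$$d\le\frac{2KC_1\log q}{\log(1/\eta)} .$$
If $d>\kappa/2$, this implies $\eta\ge q^{-4KC_1/\kappa}\ge q^{-6KC_1/k}$.

If $d\le\kappa/2$, then (12) gives $\eta\ge c_2\log(1/\eta)/\log q$ for an absolute $c_2>0$. Now either $\eta\ge(\log q)^{-1/2}$ or $\log(1/\eta)\ge\frac12\log\log q$. In both cases $\eta\ge c\log\log q/\log q$ for a suitable absolute $c>0$. ∎

It remains open whether a factor $1+c$ can be gained over every finite field when $k$ is large. Over prime fields, the gap between the constants $1+c$ and $2$ also remains.

## References

[ABN1] G. N. Alfarano, M. Borello, A. Neri, *A geometric characterization of minimal codes and their asymptotic performance*, Adv. Math. Commun. 16 (2022), 115–133.

[ABN2] G. N. Alfarano, M. Borello, A. Neri, *Outer strong blocking sets*, arXiv:2301.09590.

[ABNR] G. N. Alfarano, M. Borello, A. Neri, A. Ravagnani, *Three combinatorial perspectives on minimal codes*, SIAM J. Discrete Math. 36 (2022), 461–489.

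[ALWZ] R. Alweiss, S. Lovett, K. Wu, J. Zhang, *Improved bounds for the sunflower lemma*, Ann. of Math. 194 (2021).

[Ba] S. Ball, *Multiple blocking sets and arcs in planes*, J. London Math. Soc. 54 (1996).

[BaK] M. Bateman, N. H. Katz, *New bounds on cap sets*, J. Amer. Math. Soc. 25 (2012).

[BCMP] D. Bartoli, A. Cossidente, G. Marino, F. Pavese, *On cutting blocking sets and their codes*, Forum Math. 34 (2022), 347–368.

[BDGP] A. Bishnoi, J. D'haeseleer, D. Gijswijt, A. Potukuchi, *Blocking sets, minimal codes and trifferent codes*, arXiv:2301.09457.

[BK] A. Bishnoi, I. Kakatelis, *Explicit strong blocking sets and minimal codes from expander graphs using a new graph parameter*, arXiv:2610.33219.

[Bl] T. F. Bloom, *A quantitative improvement for Roth's theorem on arithmetic progressions*, J. London Math. Soc. 93 (2016).

[Cr] H. H. Crapo, *The Tutte polynomial*, Aequationes Math. 3 (1969).

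[DS] Z. Dvir, A. Shpilka, *Locally decodable codes with two queries and polynomial identity testing for depth 3 circuits*, SIAM J. Comput. 36 (2007).

[Ha] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960).

[HN] T. Héger, Z. L. Nagy, *Short minimal codes and covering codes via strong blocking sets in projective spaces*, IEEE Trans. Inform. Theory 68 (2022), 881–890.

[Le] M. Lewko, *A Szemerédi–Trotter theorem in arbitrary fields*, arXiv:2609.27023.

[MX] C. Miao, R. Xie, *The Szemerédi–Trotter estimate in finite field with its applications*, arXiv:2609.35190.

[Sc] M. Scotti, *On the lower bound for the length of minimal codes*, arXiv:2302.05350.

[TQLZ] C. Tang, Y. Qiu, Q. Liao, Z. Zhou, *Full characterization of minimal linear codes as cutting blocking sets*, arXiv:1911.09867.
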